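\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tR}{\widetilde R}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\npar}{\operatorname{par}}
\newcommand{\modality}{\mathrm{mod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Modality of torsion-free modules]{Modality of torsion-free modules over plane curve singularities and the multiplicity sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a reduced complex plane curve singularity with delta invariant $\delta$, and let $\npar_r(R)$ be the number of parameters on which its torsion-free modules of rank $r$ depend.
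We determine the growth of this number for all $R$ and $r$.
The difference $\delta-\npar_r(R)/r^2$ lies between two absolute positive multiples of $\sum m_p^{3/2}$, where $m_p$ runs over the multiplicities of the singular infinitely near points.

For $n$ smooth branches with pairwise intersection number $a$ we also find the constant in rank one: $\npar_1(R)=a\,(n^2/2-\sqrt2\,n^{3/2}+O(n^{4/3}))$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R=\cc[[t,y]]/(f)$ be a reduced singular plane curve germ.
The basic measure of the difficulty of classifying torsion-free $R$-modules is the number of parameters of their isomorphism classes \cite{Kn}\cite{DG2}.
In rank one, the curves for which this number is $0$ or $1$ were found by Greuel and Kn\"orrer \cite{GK} and by Schappert \cite{Sc}.
This paper determines its size for an arbitrary $R$ and in every rank.

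\subsection{Main result}\label{subsec: main}

Let $\tR$ be the normalization of $R$ and $\fc$ the conductor.
Put $\delta=\dim\tR/R$.
Let
	$$
	X_r:=\{L\subset \tR^r\mid L\ \mbox{is an $R$-submodule and}\ \tR L=\tR^r\},
	\qquad G_r:=\GL_r(\tR/\fc).
	$$
Each $L\in X_r$ contains $\fc\tR^r$, so $X_r$ is locally closed in a finite union of Grassmannians.
The $G_r$-orbits in $X_r$ correspond bijectively to the isomorphism classes of finitely generated torsion-free $R$-modules having rank $r$ on every branch.
Write $X_{r,e}$ for the union of the orbits of dimension $e$.
The \textit{number of parameters} is the modality of this action in the sense of \cite{Vi}:
	$$
	\npar_r(R):=\modality(G_r:X_r)=\max_e\,(\dim X_{r,e}-e).
	$$

Let $m_1,\dots,m_P\ge2$ be the multiplicities of the curve at the origin and at its singular infinitely near points.
By Noether's formula, $\delta=\sum_p\binom{m_p}2$.

\begin{thm}\label{th: main}
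$(1)$ For every $R$ and every $r\ge1$,
	$$
	\sum_{p=1}^P\Big(\frac{2\sqrt2}3\,m_p^{3/2}-m_p\Big)
	\ \le\ \delta-\frac{\npar_r(R)}{r^2}
	\ \le\ \sqrt2\,\sum_{p=1}^P m_p^{3/2}.
	$$

$(2)$ Suppose that $R$ has $n\ge2$ branches, all smooth, any two of which have intersection number $a$.
Then
	$$
	\npar_1(R)=a\Big(\frac{n^2}2-\sqrt2\,n^{3/2}+O(n^{4/3})\Big),
	$$
where the implied constant is absolute.
\end{thm}

Since $m_p\ge2$, the left side in (1) is at least $\frac{\sqrt2}6\sum m_p^{3/2}$.
Thus (1) gives the exact order of $\delta-\npar_r(R)/r^2$, uniformly in $R$ and $r$.
In (2) the multiplicity sequence is $n$ repeated $a$ times, so the constant $\sqrt2$ in (1) cannot be lowered.
The case $a=1$ is the ordinary $n$-fold point.

\subsection{Conjugacy classes and affine Springer fibres}

Let $\cO=\cc[[t]]$, and take $f\in\cO[y]$ to be a Weierstrass polynomial of degree $n$.
Torsion-free $R$-modules of rank one are the same as $\GL_n(\cO)$-conjugacy classes of matrices with characteristic polynomial $f$.
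The affine Springer fibre of such a matrix in the affine Grassmannian is a union of translates of $X_1$.
Hence $\npar_1(R)$ is also the number of parameters of the orbits of the centralizer on that fibre.

For example, fix distinct $c_1,\dots,c_n\in\cc$.
The matrices over $\cO$ with eigenvalues $c_1t,\dots,c_nt$ form a single conjugacy class over $\cc((t))$.
By Theorem \ref{th: main} (2), their classes over $\cO$ depend on $n^2/2-\sqrt2\,n^{3/2}+O(n^{4/3})$ parameters.

For the curves $y^n=t^d$ the theorem takes the following form.

\begin{cor}\label{cor: main}
Let $f=y^n-t^d$ with $2\le n\le d$.
For all $r\ge1$,
	$$
	\frac{\sqrt2}{6\sqrt n}\ \le\ 1-\frac{\npar_r(R)}{r^2\delta}\ \le\ \frac{16\sqrt2}{\sqrt n}.
	$$
\end{cor}

\begin{proof}
The $m_p$ are produced by the Euclidean algorithm for $(d,n)$.
They are at most $n$, their sum is at most $n+d$, and the first $\lfloor d/n\rfloor$ of them equal $n$.
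So $d\sqrt n/2\le\sum m_p^{3/2}\le2d\sqrt n$.
Also $\delta=(nd-n-d+\gcd(n,d))/2$ lies between $nd/8$ and $nd/2$.
Now apply Theorem \ref{th: main} (1).
\end{proof}

\subsection{Earlier work}

The number of parameters was studied in families of curves by Kn\"orrer \cite{Kn} and by Drozd and Greuel \cite{DG2}, who proved its upper semicontinuity.
The known classifications concern its smallest values.
The simple singularities are the plane curve singularities of finite Cohen--Macaulay type \cite{GK}.
Those whose ideals vary in one-parameter families are the strictly unimodal ones \cite{Sc}\cite{DG3}.
Two-parameter families of ideals were treated for branches of type $W$ in \cite{DS}.
For unbounded rank, the tame curves were separated from the wild ones in \cite{DG1}.

On the geometric side, Greuel and Pfister \cite{GP} constructed moduli spaces for strata of rank one modules.
Cell decompositions for special branches were obtained by Piontkowski \cite{Pi} and, in higher rank, by Cherednik and Philipp \cite{CP}.
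For every plane curve one has $\dim X_1=\delta$ \cite{AIK}\cite{Re}, which gives $\npar_1(R)\le\delta$.
This does not suggest that the bound is nearly attained, because the free modules form a dense orbit in $X_1$.
All the parameters lie in the boundary of that orbit.
We have found no published determination of the growth of $\npar_r(R)$, even for $r=1$ and ordinary multiple points.

\subsection{Modality and blowing up}

We build a module from $\tR^r$ by undoing one blow-up at a time.
Consider rank one and a point of multiplicity $m$.
A module with $g$ generators gains about $m^2/2-gm/2$ parameters at this step, while its orbit grows by at most $m^2/g$.
The total loss is smallest when $g$ is close to $\sqrt{2m}$.
This is the origin of the term $\sqrt2\,m^{3/2}$.
The dimension count adapts the transversality argument of Goresky, Kottwitz and MacPherson \cite{GKM}.
A generation condition replaces their semisimplicity assumption.

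The difficulty in Theorem \ref{th: main} (2) is that special modules have large endomorphism rings, hence small orbits.
We must show that such modules cannot occur in families of nearly maximal dimension.
In such a family, every endomorphism turns out to act almost as a scalar on the restriction of the module to most branches.
Comparing two sets of branches then bounds the sizes of the Jordan blocks of $t$ on the restriction to an auxiliary smooth curve.
Small Jordan blocks give large Springer fibres, and the dimension formula of Kazhdan--Lusztig \cite{KL} and Bezrukavnikov \cite{Be} limits the dimension of the family.

\subsection{Contents}

In \S\ref{sec: lattices} we state Lemmas \ref{lem: fibre} and \ref{lem: short} and deduce Theorem \ref{th: main} from them.
Lemma \ref{lem: fibre} describes one blow-up and is proved in \S\ref{sec: fibre}.
Lemma \ref{lem: short} concerns the families attaining the modality and is proved in \S\ref{sec: short}.
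Its proof uses Theorem \ref{th: main} (1) and an estimate for modules of finite length given in Appendix \ref{app: jump}.

\section{Lattices over plane curves and the proof of Theorem \ref{th: main}}\label{sec: lattices}

The dimensions of orbits are treated in \S\ref{subsec: orbit} and those of families in \S\ref{subsec: blowup}.
We combine them in \S\ref{subsec: proof1}.
The second part of the theorem occupies \S\S\ref{subsec: extremal}--\ref{subsec: proof2}.

Varieties carry the reduced structure and may be reducible.
We write $\ell(M)=\dim_\cc M$, and $\val$ is the valuation of $\cO$.

\subsection{Dimension of an orbit}\label{subsec: orbit}

For $L\in X_r$ we have $M_r(\fc)\subset\End_R(L)\subset M_r(\tR)$.
The stabilizer of $L$ in $G_r$ is open in $\End_R(L)/M_r(\fc)$.
So the orbit of $L$ has dimension
	$$
	e(L):=\ell\big(M_r(\tR)/\End_R(L)\big).
	$$

\begin{lem}\label{lem: orbit}
$e(L)\ge r\,\ell(\tR^r/L)$.
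\end{lem}

\begin{proof}
At each of the finitely many maximal ideals of $\tR$, the module $L$ maps onto the fibre $\cc^r$ of $\tR^r$.
Hence $r$ general elements of $L$ form an $\tR$-basis of $\tR^r$.
Evaluation on this basis identifies $M_r(\tR)$ with $(\tR^r)^{\oplus r}$ and sends $\End_R(L)$ into $L^{\oplus r}$.
\end{proof}

\subsection{Blowing up}\label{subsec: blowup}

Blowing up one singular point at a time gives rings
	$$
	R=R_0\subset R_1\subset\cdots\subset R_P=\tR.
	$$
Each $R_p$ is a product of complete local rings of plane curve germs.
To pass from $R_{p-1}$ to $R_p$, take a local factor $A$ of multiplicity $m_p$.
Choose coordinates $t,y$ for $A$ with $t=0$ not tangent to the curve.
Then $A=\cO[y]$ is free of rank $m_p$ over $\cO$, and it is replaced by $A'=\cO[u]$, where $u=y/t$.
The local factors of $A'$ have multiplicity at most $m_p$.

Let $X^{(p)}\subset X_r$ be the locus of $R_p$-submodules.
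Thus $X^{(0)}=X_r$ and $X^{(P)}$ is a point.
The map
	$$
	\pi_p\colon X^{(p-1)}\to X^{(p)},\qquad L\mapsto R_pL
	$$
is a morphism on each piece of a finite stratification.
It changes only the $A$-component of $L$.

Its fibres are described by linear algebra over $\cO$.
Let $\Lambda$ be a free $\cO$-module of rank $N$ and let $u\in\End_\cO(\Lambda)$.
For $\lambda=(\lambda_1\ge\cdots\ge\lambda_N\ge0)$ put
	$$
	\Phi_\lambda:=\Big\{L\subset\Lambda\ \Big|\ \Lambda/L\cong\bigoplus_i\cO/t^{\lambda_i}\cO,\ \ tuL\subset L,\ \ \cO[u]L=\Lambda\Big\}.
	$$
The fibre of $\pi_p$ over $L'$ is $\bigsqcup_\lambda\Phi_\lambda$, where $\Lambda$ is the $A$-component of $L'$ and $N=rm_p$.

Let $|\lambda|=\sum\lambda_i$ and $\nu_j=\#\{i\mid\lambda_i=j\}$.
Put
	$$
	d(\lambda):=\#\{(i,j)\mid\lambda_i>\lambda_j\}=\frac12\Big(N^2-\sum_j\nu_j^2\Big).
	$$

\begin{lem}\label{lem: fibre}
$(1)$ $\Phi_\lambda$ is empty or smooth of pure dimension $d(\lambda)$.

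$(2)$ For $1\le g\le N$ there is a $\lambda$, depending only on $N$ and $g$, with
	$$
	d(\lambda)\ge\tfrac12(N^2-gN),\qquad\lambda_1<N/g
	$$
and the following property.
If $\Lambda$ is generated by $g$ elements over $\cO[u]$, then the $L\in\Phi_\lambda$ generated by $g$ elements over $\cO[tu]$ form a nonempty open subset.
\end{lem}

The proof is in \S\ref{sec: fibre}.
Note that no assumption is made on the Jordan form of $u$ modulo $t$.
This is what allows us to iterate the lemma.

\subsection{Proof of Theorem \ref{th: main} (1)}\label{subsec: proof1}

We first bound $\npar_r(R)$ from above.
To $L\in X_r$ attach the types $\lambda^1,\dots,\lambda^P$ of the inclusions $R_{p-1}L\subset R_pL$.
Only finitely many sequences of types occur.
The locus with a given sequence has dimension at most $\sum_pd(\lambda^p)$ by Lemma \ref{lem: fibre} (1).
In particular
	\begin{equation}\label{eq: dim}
	\dim X_1\le\delta.
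	\end{equation}
On this locus $e(L)\ge r\sum_p|\lambda^p|$ by Lemma \ref{lem: orbit}.
Therefore
	$$
	\npar_r(R)\le\sum_p\max_\lambda\,\big(d(\lambda)-r|\lambda|\big),
	$$
where $\lambda$ has $N=rm_p$ entries in the $p$th term.

Let $D$ be the union of the rectangles $[0,\nu_j]\times[j,j+1]$ in the $(\xi,\eta)$-plane.
It has area $N$, and
	$$
	d(\lambda)-r|\lambda|=\frac{N^2}2+\frac{rN}2-\int_D(\xi+r\eta)\,d\xi\,d\eta.
	$$
Among subsets of the positive quadrant of area $N$, the integral is smallest on the triangle $\xi+r\eta\le\sqrt{2rN}$.
There it equals $\frac23N\sqrt{2rN}$.
For $N=rm$ we obtain
	$$
	d(\lambda)-r|\lambda|\le r^2\Big(\binom m2+m-\frac{2\sqrt2}3\,m^{3/2}\Big).
	$$
Summing over $p$ proves the first inequality of the theorem.

For the second inequality let $\gamma(m)=\lceil\sqrt{2m}\,\rceil$.
This function is nondecreasing, and $\gamma(m)\le m$ for $m\ge2$.
Call $L\in X^{(p)}$ \textit{admissible} if its component at each local factor of $R_p$ is generated by $r\gamma(m)$ elements, where $m$ is the multiplicity of that factor.

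We define constructible sets $Z^{(p)}\subset X^{(p)}$ of admissible modules by descending induction, starting from $Z^{(P)}=\{\tR^r\}$.
Let $L'\in Z^{(p)}$, and use the notation $A,A',\Lambda$ of \S\ref{subsec: blowup}.
Put $m=m_p$, $N=rm$ and $g=r\gamma(m)$.
By admissibility and the monotonicity of $\gamma$, the module $\Lambda$ is generated by $g$ elements over $A'$.
Lemma \ref{lem: fibre} gives a set of admissible modules of dimension $d(\lambda)$ in $\pi_p^{-1}(L')$.
Let $Z^{(p-1)}$ be the union of these sets.
Then
	$$
	\dim Z^{(p-1)}\ge\dim Z^{(p)}+\tfrac12r^2\big(m^2-m\gamma(m)\big).
	$$

Let $L\in Z^{(p-1)}$ lie over $L'$.
Its $A$-component lies between $t^{\lambda_1}\Lambda$ and $\Lambda$, so it is preserved by $t^{\lambda_1}\End_A(\Lambda)$.
Moreover $\End_R(L)\subset\End_R(L')$, and $\End_A(\Lambda)$ is $\cO$-free of rank $r^2m$.
Hence
	$$
	e(L)-e(L')\le\lambda_1r^2m\le r^2m^2/\gamma(m).
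	$$
Since $\sqrt{2m}\le\gamma(m)\le\sqrt{2m}+1$, we conclude that
	\begin{align*}
	\npar_r(R)&\ge\dim Z^{(0)}-\max_{L\in Z^{(0)}}e(L)\\
	&\ge r^2\sum_p\Big(\frac{m_p^2}2-\frac{m_p\gamma(m_p)}2-\frac{m_p^2}{\gamma(m_p)}\Big)
	\ge r^2\sum_p\Big(\binom{m_p}2-\sqrt2\,m_p^{3/2}\Big).
	\end{align*}
This is the second inequality.
\qed

\subsection{Families attaining the modality}\label{subsec: extremal}

Now let $R$ be as in Theorem \ref{th: main} (2).
In suitable coordinates
	\begin{equation}\label{eq: R}
	\begin{gathered}
	R=\cO[y]\Big/\prod_{b=1}^n(y-y_b),\\
	y_b\in t^a\cO,\qquad\val(y_b-y_{b'})=a\quad(b\ne b').
	\end{gathered}
	\end{equation}
Thus $\tR=\cO^n$, $y=(y_1,\dots,y_n)$ and $\delta=a\binom n2$.
Fix $e$ and an irreducible component $\Sigma$ of $X_{1,e}$ such that $\dim\Sigma-e=\npar_1(R)$.
Put
	$$
	\Delta:=\delta-\npar_1(R)=e+(\delta-\dim\Sigma).
	$$
By \eqref{eq: dim} and Theorem \ref{th: main} (1),
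	\begin{equation}\label{eq: Delta}
	e\le\Delta\le\sqrt2\,an^{3/2}.
	\end{equation}

\begin{lem}\label{lem: short}
There are absolute constants $C,n_0$ with the following property.
Let $n\ge n_0$ and $n'=n-Cn^{5/6}$.
Then there are an integer $w\ge1$ with $n'(w-1)\le e$ and a dense open subset $\Sigma^\circ\subset\Sigma$ such that
	$$
	\ell\big(L/(y-q,\,t^w)L\big)\ge an'\qquad\mbox{for all $L\in\Sigma^\circ$ and $q\in t^a\cO$.}
	$$
\end{lem}

For general $q$ the module $L/(y-q)L$ has length $an$.
So the lemma says that it is almost killed by $t^w$, where $w$ is at most about $e/n$.
The proof is in \S\ref{sec: short}.

\subsection{Proof of Theorem \ref{th: main} (2)}\label{subsec: proof2}

By \eqref{eq: Delta} it suffices to bound $\Delta$ from below.
We may assume that $n\ge n_0$ and $n'>0$.

Choose $c\in\cc$ different from the residues of all $y_b/t^a$, and put $x=y-ct^a$.
Then $R=\cc[[x]][t]$ is free of rank $an$ over $\cc[[x]]$.
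Multiplication by $t$ is a regular semisimple, topologically nilpotent endomorphism of $R[x^{-1}]$ over $\cc((x))$.
Consider the pairs consisting of a fractional ideal $L$ of $R$ and a complete $t$-stable flag in $L/xL$.
They form the affine Springer fibre of $t$ in the affine flag variety.
By \cite{KL} and \cite{Be}, \textit{this fibre has dimension $\delta$}.
(See \cite{La} for the translation of the dimension formula into the delta invariant.)

For $L\in\Sigma^\circ$ let $\mu_j$ be the number of Jordan blocks of size at least $j$ of $t$ on $L/xL$.
The variety of complete $t$-stable flags in $L/xL$ has dimension $\sum_j\binom{\mu_j}2$ \cite{Sp}.
Lemma \ref{lem: short} gives
	$$
	an'\le\ell\big(L/(x,t^w)L\big)=\mu_1+\cdots+\mu_w\le an.
	$$
By the Cauchy--Schwarz inequality this variety of flags has dimension at least $(an')^2/(2w)-an/2$.
As this holds over all of $\Sigma^\circ$,
	$$
	\delta-\dim\Sigma\ge\frac{(an')^2}{2w}-\frac{an}2.
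	$$
Adding $e\ge n'(w-1)$, we get
	$$
	\Delta\ge n'w+\frac{(an')^2}{2w}-2an\ge\sqrt2\,a\,(n')^{3/2}-2an=\sqrt2\,an^{3/2}-O(an^{4/3}).
	$$
This proves the theorem, subject to the two lemmas.
\qed

\begin{rk}
For a general $R$, and for $r>1$, we do not determine the coefficient of $\sum m_p^{3/2}$.
For large multiplicities, Theorem \ref{th: main} (1) places it between $2\sqrt2/3$ and $\sqrt2$.
The loss in the argument occurs in Lemma \ref{lem: orbit}, which in rank one is an equality when $L$ is a ring.
It is natural to ask whether $\sqrt2$ is always the correct coefficient.
\end{rk}

\section{Fibres of a blow-up: proof of Lemma \ref{lem: fibre}}\label{sec: fibre}

Part (1) is a transversality statement, modelled on \cite{GKM}.
For part (2) we construct one lattice explicitly.

\subsection{Transversality}

Let $L\in\Phi_\lambda$.
Choose a basis $\epsilon_1,\dots,\epsilon_N$ of $\Lambda$ with $L=\bigoplus t^{\lambda_i}\cO\epsilon_i$.
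Write $k_+=\max(k,0)$.
Let $\fg=\End_\cO(\Lambda)$ and
	$$
	\fh:=\{\theta\in\fg\mid t\theta L\subset L\}=\{\theta\mid\val\theta_{ij}\ge(\lambda_i-\lambda_j-1)_+\}.
	$$
Fix $k>\lambda_1$ and let $H=\GL_N(\cO/t^k\cO)$.
The orbit $H\cdot L$ consists of all sublattices of type $\lambda$.
It is smooth of dimension $\sum_{i,j}(\lambda_i-\lambda_j)_+$.
A lattice $hL$ is stable under $tu$ exactly when $h$ lies in the zero fibre of
	$$
	\psi\colon H\to\fg/\fh,\qquad h\mapsto h^{-1}uh.
	$$

We claim that $d\psi_1$ is surjective, that is, $[u,\fg]+\fh=\fg$.
By Nakayama's lemma it is enough to check this modulo $t$.
Suppose that $\theta\in\End_\cc(\Lambda/t\Lambda)$ is orthogonal to both summands for the trace form.
Then $\theta$ commutes with $u$, and $\theta_{ji}=0$ whenever $\lambda_i-\lambda_j\le1$.
In particular $\theta\epsilon_i=0$ if $\lambda_i=0$.
So $\theta$ kills the image of $L$ in $\Lambda/t\Lambda$.
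This image generates $\Lambda/t\Lambda$ over $\cc[u]$, whence $\theta=0$.

The condition $\cO[u]L=\Lambda$ is open.
Thus $\Phi_\lambda$ is smooth at $L$, of dimension
	$$
	\sum_{i,j}\big((\lambda_i-\lambda_j)_+-(\lambda_i-\lambda_j-1)_+\big)=d(\lambda).
	$$
This proves (1).

\subsection{Balanced generators}

Let $V=\Lambda/t\Lambda$.
It is a sum of at most $g$ cyclic $\cc[u]$-modules.
So there are $v_1,\dots,v_g\in V$ and integers $k_i\ge0$ such that
	\begin{equation}\label{eq: basis}
	\{u^jv_i\mid1\le i\le g,\ 0\le j<k_i\}\quad\mbox{is a basis of $V$.}
	\end{equation}

We may arrange that the $k_i$ differ by at most one.
This is a case of Rosenbrock's theorem on controllability indices \cite{Ro}, and we include the argument.
Suppose $k_1\ge k_2+2$, and put $v_2'=v_2+cu^{k_1-k_2-1}v_1$ with $c\in\cc$.
For $j<k_2$, the vector $u^jv_2'-u^jv_2$ is a multiple of some $u^{j'}v_1$ with $j'\le k_1-2$.
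On the other hand $u^{k_2}v_2'=u^{k_2}v_2+cu^{k_1-1}v_1$.
Replace $(v_2,k_1,k_2)$ by $(v_2',k_1-1,k_2+1)$.
The determinant of the new system in the old basis is $\pm c$ plus a constant, so \eqref{eq: basis} persists for general $c$.
This move lowers $\sum k_i^2$, and the assertion follows.

Now let $k=\max k_i=\lceil N/g\rceil$.
All $k_i$ are positive because $g\le N$.
Lift the $v_i$ to $\Lambda$ and put
	$$
	L:=\bigoplus_{i=1}^g\ \bigoplus_{0\le j<k_i}\cO\,(tu)^jv_i.
	$$
Then $L\supset t^{k-1}\Lambda$.
As $k_i\ge k-1$, we have $(tu)^{k_i}v_i\in L$.
So $L$ is the $\cO[tu]$-module generated by the $v_i$, and $\cO[u]L=\Lambda$.

The type $\lambda$ of $L$ depends only on $N$ and $g$.
It satisfies $\lambda_1=k-1<N/g$.
Also $\nu_j\le g$ for all $j$, so $\sum\nu_j^2\le gN$.
Finally, the minimal number of generators $\ell(L/(t,tu)L)$ is upper semicontinuous on $\Phi_\lambda$.
This proves (2).
\qed

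\section{Endomorphisms in large families: proof of Lemma \ref{lem: short}}\label{sec: short}

We keep the notation of \S\ref{subsec: extremal}.
In \S\ref{subsec: scalar} we show that endomorphisms are almost scalar along most branches.
In \S\ref{subsec: compare} we apply this to an endomorphism that vanishes on one set of branches and has small order on another.

\subsection{Almost scalar endomorphisms}\label{subsec: scalar}

For $J\subset\{1,\dots,n\}$, the colength of the projection of $L$ to $\cO^J$ is a constructible function of $L$.
Let $\Sigma^\circ\subset\Sigma$ be a dense open subset on which all these functions are constant.

\begin{lem}\label{lem: scalar}
Let $L\in\Sigma^\circ$, $z=(z_1,\dots,z_n)\in\End_R(L)$ and $K\ge1$.
Put
	$$
	M_b:=L/(y-y_b,\,t^K)L,\qquad\rho_b:=\ell\big((z-z_b)M_b\big).
	$$
Then for every $J\subset\{1,\dots,n\}$,
	$$
	\sum_{b\in J}\rho_b\le\Delta+|J|\,(K+a|J|).
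	$$
\end{lem}

\begin{proof}
As $L'$ runs over $\Sigma^\circ$, the spaces $\tR/\End_R(L')$ form a vector bundle of rank $e$.
The element $z$ defines a section, whose zero locus is $\Sigma_z=\{L'\in\Sigma^\circ\mid zL'\subset L'\}$.
Hence
	\begin{equation}\label{eq: lower}
	\dim_L\Sigma_z\ge\dim\Sigma-e=\delta-\Delta.
	\end{equation}

We bound the same local dimension from above by adding the branches one at a time.
Renumber them so that $J$ comes last.
Let $L^{(i)}$ be the projection of $L$ to the first $i$ coordinates.
Let $Y_i$ be the variety of $\cO$-submodules of $\cO^i$ which are stable under $y$ and $z$ and whose projection to $\cO^j$ has the same colength as $L^{(j)}$ for each $j\le i$.
Then $\Sigma_z\subset Y_n$, and projection gives morphisms $Y_i\to Y_{i-1}$.

A point of the fibre over $L^{(i-1)}$ meets the last summand of $\cO^i$ in $t^k\cO$, where $k$ is fixed by the colengths.
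It is therefore given by the graph of an $\cO$-linear map $L^{(i-1)}\to\cO/t^k\cO$.
Stability under $y$ and $z$ means that this map kills $(y-y_i,z-z_i)L^{(i-1)}$.
Put
	$$
	Q_i:=L^{(i-1)}/(y-y_i)L^{(i-1)},\qquad\sigma_i:=\ell\big((z-z_i)Q_i\big).
	$$
The fibre then has dimension at most $\ell(Q_i)-\sigma_i$.
By \eqref{eq: R} we have $\ell(Q_i)=\sum_{j<i}\val(y_j-y_i)=a(i-1)$.

The local dimension of the source of a morphism is at most that of the target plus that of the fibre.
So $\dim_LY_n\le\delta-\sum_i\sigma_i$.
With \eqref{eq: lower} this gives
	\begin{equation}\label{eq: sigma}
	\sum_i\sigma_i\le\Delta.
	\end{equation}

Let $b\in J$, and let $L'$ be the kernel of $L\to L^{(b-1)}$.
It has a $y$-stable filtration whose quotients are $\cO$-free of rank one, with $y$ acting by $y_b,\dots,y_n$.
Therefore
	$$
	\ell\big(L'/(y-y_b,t^K)L'\big)\le K+a|J|.
	$$
This bounds the length of the kernel of the surjection $M_b\to Q_b/t^KQ_b$.
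Hence $\rho_b\le\sigma_b+K+a|J|$.
Now sum over $J$ and use \eqref{eq: sigma}.
\end{proof}

\subsection{Comparison of two sets of branches}\label{subsec: compare}

Put
	$$
	s=\lceil n^{5/6}\rceil,\qquad\kappa=\lceil n^{2/3}\rceil,\qquad K=a\kappa,\qquad w=\Big\lfloor\frac e{n-2s}\Big\rfloor+1,
	$$
and take $n$ so large that $4s\le n$.
Then $(n-2s)(w-1)\le e$, and $w=O(an^{1/2})$ by \eqref{eq: Delta}.

Fix $L\in\Sigma^\circ$.
For a quotient $M$ of the $R$-module $L$ of finite length and $q\in t^a\cO$, write
	$$
	h_M(q):=\ell\big(M/(y-q)M\big),\qquad h_M^{\min}:=\min_{q\in t^a\cO}h_M(q).
	$$
If $t^jM=0$, then Lemma \ref{lem: jump} gives
	\begin{equation}\label{eq: jump}
	\sum_{b=1}^n\big(h_M(y_b)-h_M^{\min}\big)\le nj.
	\end{equation}
Let $\varphi(j)=h_M^{\min}$ for $M=L/t^jL$.
We have to prove that $\varphi(w)\ge an-O(an^{5/6})$.

First we estimate $\varphi(K)$.
Choose $q$ attaining the minimum $\varphi(K)$, and let $x=y-q\in t^a\tR$.
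Filtering by the powers of $x$ shows that $\ell(L/(x^\kappa,t^K)L)\le\kappa\varphi(K)$.
Since $(x^\kappa,t^K)L\subset t^K\tR$, the same length is at least $nK-\ell(\tR/L)$.
Lemma \ref{lem: orbit} now yields
	\begin{equation}\label{eq: phiK}
	\varphi(K)\ge an-e/\kappa.
	\end{equation}

Next we choose an endomorphism.
Let $I$ be any set of $s$ branches.
The elements of $\End_R(L)$ vanishing on $I$ form a sublattice of $\bigoplus_{b\notin I}\cO$ of colength at most $e$.
A general element $z$ of this sublattice has the smallest possible valuation in every coordinate $b\notin I$.
The sublattice is then contained in $\bigoplus_{b\notin I}z_b\cO$, so $\sum_{b\notin I}\val z_b\le e$.
Hence there is a set $I'$ of $s$ branches, disjoint from $I$, with $\val z_b\le w$ for all $b\in I'$.

Let $M=L/(z,t^K)L$.
In the notation of Lemma \ref{lem: scalar}, $h_M(y_b)=\ell(M_b/zM_b)$.
The linear maps $z$ and $z_b$ on $M_b$ differ by a map of rank $\rho_b$.
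So $h_M(y_b)$ differs from $\ell(M_b/z_bM_b)$ by at most $\rho_b$.
It follows that
	\begin{align*}
	h_M(y_b)&\ge\varphi(K)-\rho_b&&(b\in I),\\
	h_M(y_b)&\le h_{L/t^wL}(y_b)+\rho_b&&(b\in I').
	\end{align*}
Average the first inequality over $I$ and apply \eqref{eq: jump} to $M$.
Average the second over $I'$ and apply \eqref{eq: jump} to $L/t^wL$.
We obtain
	$$
	\varphi(K)-\frac{nK}s-\frac1s\sum_{b\in I}\rho_b\ \le\ h_M^{\min}\ \le\ \varphi(w)+\frac{nw}s+\frac1s\sum_{b\in I'}\rho_b.
	$$
By \eqref{eq: phiK} and Lemma \ref{lem: scalar} for $J=I\cup I'$,
	$$
	\varphi(w)\ge an-\frac e\kappa-\frac{n(K+w)}s-\frac\Delta s-2K-4as.
	$$
By \eqref{eq: Delta}, each subtracted term is $O(an^{5/6})$ with an absolute constant.
This proves Lemma \ref{lem: short} and completes the proof of Theorem \ref{th: main}.
\qed

\appendix

\section{Restriction of a module of finite length to smooth curves}\label{app: jump}

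We prove the estimate \eqref{eq: jump}.
The elements $y_1,\dots,y_n$ are as in \eqref{eq: R}, and $h_M$, $h_M^{\min}$ are defined as in \S\ref{subsec: compare}.

\begin{lem}\label{lem: jump}
Let $L$ be an $\cO[y]$-module which is free of rank $n$ over $\cO$.
Let $M$ be a quotient of $L$ with $t^jM=0$, where $j\ge1$.
Then
	$$
	\sum_{b=1}^n\big(h_M(y_b)-h_M^{\min}\big)\le nj.
	$$
\end{lem}

\begin{proof}
Choose a basis of $L$.
Let $Y$ be the matrix of $y$, and let $U$ be a matrix whose columns generate the kernel of $L\to M$ over $\cO$.
For $\xi\in\cO$, the number $h_M(t^a\xi)$ is the least valuation of an $n\times n$ minor of $(U\mid Y-t^a\xi)$.

Regard these minors as polynomials in $\cO[\xi]$.
They have degree at most $n$.
Let $h$ be the least valuation of any of their coefficients.
Choose a minor $t^hF(\xi)$ such that the reduction $\overline F\in\cc[\xi]$ is nonzero.
Then $h_M(t^a\xi)\ge h$ for all $\xi$, with equality if the residue of $\xi$ is not a root of $\overline F$.
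Thus $h=h_M^{\min}$.

Put $\xi_b=y_b/t^a$.
Let $d_b\ge0$ be the multiplicity of its residue as a root of $\overline F$.
These residues are distinct, so $\sum d_b\le n$.
The coefficient of $\eta^{d_b}$ in $F(\xi_b+\eta)$ is a unit.
Hence $\val F(\xi_b+ct^j)\le jd_b$ for general $c\in\cc$.
As $t^j$ kills $M$,
	$$
	h_M(y_b)=h_M\big(t^a(\xi_b+ct^j)\big)\le h+jd_b.
	$$
Summing over $b$ gives the lemma.
\end{proof}

\end{document}
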